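# Conditioning Forces Measure-Theoretic Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\mathsf{BorelStoch}$ is initial among distributive Markov categories with conditionals, countable Kolmogorov products, split deterministic idempotents, and a fair coin for which no nonzero probability is half of itself. We also prove a representation theorem for every model of these axioms: events form a $\sigma$-algebra, probabilities are real-valued measurable functions, and each morphism is determined by a countably additive expectation operator. Morphisms into a standard Borel space are classified by its Giry space. Most of the representation theorem also holds under Rischel's Boolean axioms, which are therefore shown to imply iterability.

## 1. Introduction

Markov categories [Fr] replace measure spaces by axioms on the composition of random processes. Two axioms do much of the work in practice: the existence of conditionals and of countable Kolmogorov products [FR]. They are, for example, two of the three hypotheses of the categorical de Finetti theorem [FGP]. Neither mentions real numbers, $\sigma$-algebras or countable additivity. How much of measure theory do they determine?

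Rischel [Ri] proved that $\mathsf{BorelStoch}$, the category of standard Borel spaces and Markov kernels, is initial among countably extensive, Boolean, coinflip Markov categories with countable Kolmogorov products. In that theorem the $\sigma$-algebras come from the Boolean axiom, through Chen's characterization of standard Borel spaces [Ch]. Rischel observes that this axiom is uncommon and that conditionals seem to force something like it, but regards a formal implication as hard to imagine. Initiality also leaves open what the other morphisms of a model can be. In particular, he leaves open whether his axioms imply the iterability property of Escardó and Simpson [ES].

We address both issues. Write $2=I+I$. A *coin* is a morphism $c:I\to2$ that is invariant under negation. It gives a midpoint operation $m$ on each homset. Call the coin *strict* if the only $e:I\to2$ with $m(e,0)=e$ is $e=0$.

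Call a Markov category *Bayesian* if it is distributive, has conditionals, countable Kolmogorov products and a strict coin, and idempotents split in its deterministic subcategory.

**Theorem 1.1.** *$\mathsf{BorelStoch}$ is bi-initial among Bayesian Markov categories and Markov functors preserving finite coproducts and countable Kolmogorov products.*

No Boolean axiom, extensivity or infinite coproduct is assumed. Given the other axioms, strictness is necessary as well as sufficient for receiving such a functor (Remark 7.8).

The second theorem concerns arbitrary morphisms of an arbitrary model. Call a midpoint algebra *Archimedean* if
$$b_j=m(a_j,b_{j+1})\ \text{ and }\ b'_j=m(a_j,b'_{j+1})\ \text{ for all }j\ge0\quad\Longrightarrow\quad b_0=b'_0 .$$
This is the uniqueness half of iterability. Let $\Delta_n$ be the simplex of distributions on $n\geq1$ points, and let $G$ be the Giry monad.

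**Theorem 1.2.** *Let $\mathcal C$ be either a Bayesian Markov category, or an extensive Boolean Markov category with a coin and countable Kolmogorov products. Then there is an essentially unique Markov functor $F:\mathsf{BorelStoch}\to\mathcal C$ preserving finite coproducts and countable Kolmogorov products, and the following hold.*

1. *For every $X$, the events $\mathcal E(X)=\mathcal C_{\det}(X,2)$ form a Boolean $\sigma$-algebra. If $\Sigma X$ is its Stone space, then $\mathcal C(X,n)\cong C(\Sigma X,\Delta_n)$.*
2. *Precomposition with any $f:X\to Y$ extends to a positive unital linear operator $f^*:C(\Sigma Y)\to C(\Sigma X)$, which is countably additive on events.*
3. *For every $X$ and every nonempty standard Borel space $Y$, composition with the sampling kernel is a bijection*
$$\mathcal C_{\det}(X,FGY)\cong\mathcal C(X,FY).$$
4. *Every homset is Archimedean.*
5. *If $\mathcal C$ is Bayesian, every $f:X\to Y$ is determined by the operator of its graph $\langle\mathrm{id},f\rangle:X\to X\otimes Y$. Moreover, the equality of two parallel morphisms is decided by an event on their domain.*

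When $\mathcal E(X)$ is a $\sigma$-algebra of sets, $C(\Sigma X)$ is its algebra of bounded measurable functions. So parts 1 and 2 derive Kolmogorov's axioms, with a parameter $X$. Part 4 answers Rischel's question on iterability. Parts 1 and 5 give a precise sense in which conditionals force Boolean logic.

The real numbers enter through a third theorem, which needs neither conditionals nor infinite products.

**Theorem 1.3.** *In a distributive Markov category with a coin, each object $X$ has a canonical compact Hausdorff space $\Sigma X$ and maps $\mathcal C(X,n)\to C(\Sigma X,\Delta_n)$ with dense image. These maps are all injective if and only if $\mathcal C(X,2)$ is Archimedean.*

Deriving the rules of probability from structural principles is a program that goes back to Cox [Co]. Apart from [Ri], the closest results are the representation of $\omega$-complete effect monoids [WWW] and its application to $\sigma$-effectuses [CWW]. These derive real probabilities, but assume countable sums and a cancellative addition. Here cancellativity and countable additivity are conclusions. Kolmogorov products alone do not produce $\sigma$-algebras, as the locally constant kernels of [MS] and [LZ] show. The operator algebras appearing in Theorem 1.2 are among those studied by Fritz and Lorenzin [FL].

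## 2. Preliminaries

We use the language of [Fr]. The deterministic subcategory $\mathcal C_{\det}$ is cartesian, Markov functors are strong, and $\langle f,g\rangle=(f\otimes g)\circ\mathrm{copy}$ denotes the independent pairing.

The category $\mathcal C$ has *conditionals* if, for every $h:X\to Y\otimes Z$, there is $k:X\otimes Y\to Z$ such that $h$ is obtained by drawing $y$ from the $Y$-marginal of $h$ and then drawing $z$ from $k(x,y)$.

A *Kolmogorov product* of a family of objects is a limit of its finite tensor products that has deterministic projections and is preserved by every $W\otimes-$. Such products are products in $\mathcal C_{\det}$, can be regrouped, and admit infinite independent pairings [FR]. We write $f^\omega$ for the independent pairing of countably many copies of $f$.

The following terms are as in [Ri].

- $\mathcal C$ is *distributive* if $\mathcal C_{\det}$ has finite coproducts, preserved by the inclusion into $\mathcal C$ and by every $W\otimes-$.
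- $\mathcal C$ is *extensive* if moreover $\mathcal C_{\det}$ is extensive and the inclusion preserves pullbacks along coproduct injections.
- An extensive $\mathcal C$ is *Boolean* if every monomorphism of $\mathcal C_{\det}$ is a coproduct injection.

The category $\mathsf{BorelStoch}$ has conditionals and countable Kolmogorov products [FGP, FR]. It is clearly distributive with a strict coin, and a Borel idempotent splits through its set of fixed points. So it is Bayesian.

**From now on, $\mathcal C$ is a distributive Markov category with a coin $c$.** Finite sets are interpreted as coproducts of copies of $I$. A *test* on $X$ is a morphism $X\to2$, and an *event* is a deterministic test. The events form a Boolean algebra $\mathcal E(X)$.

A coin is the same thing as a coinflip in the sense of [Ri], since the interchange law there follows from the symmetry of $c\otimes c$. As Rischel shows, coins are unique: the exclusive or of two coins equals each of them.

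Put $m(f,g)=[f,g]\circ(c\otimes\mathrm{id})$. The state $c^{\otimes n}$ is unchanged by flipping one bit exactly when the other bits take prescribed values, as one checks on each summand of $2^{n-1}$. These transpositions generate all permutations of $2^n$. Hence dyadic convex combinations of parallel morphisms are well defined and obey the usual rules. They are preserved by composition and by $\otimes$ in each variable.

## 3. Weights and densities

We first enlarge $\mathcal C$ so that morphisms can be added. This resembles the totalization of effect algebras [JM], but no cancellation law is available.

A *partial map* from $X$ to $Y$ is a morphism $X\to Y+I$, where the last summand represents failure. Partial maps form a symmetric monoidal category. Its composition and tensor product preserve dyadic convex combinations in each variable, and the always failing map $\bot$ is absorbing.

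Let $\mathcal M(X,Y)$ consist of the formal expressions $2^kf$, with $k\ge0$ and $f$ a partial map, modulo $2^kf=2^{k+1}m(f,\bot)$. Define
$$2^kf+2^kg=2^{k+1}m(f,g),\qquad 0=\bot .$$
Then $\mathcal M$ is a symmetric monoidal category whose homsets are modules over the nonnegative dyadic rationals, with bilinear composition and tensor product.

**Lemma 3.1.** *The functor $\mathcal C\to\mathcal M$ is faithful and sends finite coproducts to biproducts.*

*Proof.* Let $p_A,p_B$ be the partial projections from $A+B$, and let $\iota_A,\iota_B$ be the injections. Checking on each summand gives $m(\iota_Ap_A,\iota_Bp_B)=m(\mathrm{id},\bot)$. Thus $\iota_Ap_A+\iota_Bp_B=\mathrm{id}$. The other biproduct equations are immediate.

Suppose $f,g\in\mathcal C(X,Y)$ agree in $\mathcal M$. Then $\varepsilon f+(1-\varepsilon)\bot=\varepsilon g+(1-\varepsilon)\bot$ as partial maps, for some $\varepsilon=2^{-k}$. Put $b_t=(1-t)f+tg$ in $\mathcal C$. Replacing failure by a run of $f$ on the same input gives $b_0=b_\varepsilon$. Replacing it by a run of $g$ gives $b_{1-\varepsilon}=b_1$. Taking midpoints of these two equations with an arbitrary $b_s$ gives $b_t=b_{t+\varepsilon/2}$ for all dyadic $0\le t\le1-\varepsilon/2$. So $b_0=b_1$. ∎

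The elements of $S(X)=\mathcal M(X,I)$ are called *weights*. They form a commutative semiring with product $ab=(a\otimes b)\circ\mathrm{copy}$. By Lemma 3.1, a morphism $X\to n$ of $\mathcal C$ is determined by its $n$ *coordinates* in $S(X)$, which sum to $1$.

For a test $t$, we write $t$ also for its coordinate at $1$, called its weight, and $\bar t$ for its coordinate at $0$. Every weight is $2^kt$ for some test $t$. The weights of tests are closed under products and dyadic convex combinations.

The *mass* of $\mu\in\mathcal M(X,Y)$ is $|\mu|=\mathrm{del}\circ\mu\in S(X)$. A weight $u\in S(X\otimes Y)$ acts on $\mu$ as a density:
$$u\cdot\mu=(u\otimes\mathrm{id}_Y)\circ(\mathrm{id}_X\otimes\mathrm{copy}_Y)\circ\langle\mathrm{id}_X,\mu\rangle .$$
The comonoid laws make $\mathcal M(X,Y)$ an $S(X\otimes Y)$-module. The semirings $S(X)$ and $S(Y)$ act through the projections. If $d:X\to Y$ is deterministic, then $u\cdot d=|u\cdot d|\cdot d$.

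Call $\mathcal C$ *definite* if $|\mu|=0$ implies $\mu=0$.

**Lemma 3.2.** *If $\mathcal C$ has conditionals or is extensive, then it is definite.*

*Proof.* Suppose $|\mu|=0$. After rescaling, $\mu$ is represented by some $f:X\to Y+I$ whose composite with the flag $\chi:Y+I\to I+I$ is constantly "failure". If $\mathcal C$ is extensive, the pullback property gives $f=\bot$.

If $\mathcal C$ has conditionals, condition $\langle\chi,\mathrm{id}\rangle\circ f$ on its first output. That marginal is a deterministic constant, so $\langle\chi,\mathrm{id}\rangle\circ f=\text{failure}\otimes f$. Now apply the map that returns its second input if the flag says "success" and fails otherwise. The left side becomes $f$ and the right side becomes $\bot$. ∎

**Lemma 3.3.** *Suppose $\mathcal C$ has conditionals.*

1. *For $f,g\in\mathcal M(X,Y)$ there is a test $u$ on $X\otimes Y$ with $u\cdot(f+g)=f$ and $\bar u\cdot(f+g)=g$.*
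2. *In $S(X)$, the equation $a+x+y=a$ implies $a+x=a$.*

We call $u$ a *Bayes test* for $(f,g)$.

*Proof.* (1) If $f,g$ lie in $\mathcal C$, condition $m(f\otimes1,g\otimes0):X\to Y\otimes2$ on $Y$. The two components of the defining equation are the required identities, divided by $2$. In general, rescale $f$ and $g$ to partial maps, apply this case with codomain $Y+I$, and restrict to the summand $Y$.

(2) By (1) with $Y=I$, there is a test $q$ with $q(x+y)=x$. Multiplying the hypothesis by $q$ gives $qa+x=qa$. Now add $\bar qa$. ∎

## 4. Archimedean midpoint algebras and real probabilities

Let $\Sigma X$ be the space of semiring homomorphisms $S(X)\to[0,\infty)$, with the topology of pointwise convergence. It is compact Hausdorff because weights of tests are sent into $[0,1]$. Let $R(X)$ be the ring of formal differences of weights. An element $r$ of $S(X)$ or $R(X)$ defines a function $\hat r\in C(\Sigma X)$. We do not yet know that $S(X)\to R(X)$ is injective.

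We use the representation theorem of Krivine [Kr], also known as the Kadison–Dubois theorem [Ma, Theorem 5.4.4]:

> Let $A$ be a commutative $\mathbb Q$-algebra, and let $P\supseteq\mathbb Q_{\ge0}$ be a subsemiring such that each $a\in A$ satisfies $N+a\in P$ for some integer $N$. If $\varphi(a)>0$ for every ring homomorphism $\varphi:A\to\mathbb R$ that is nonnegative on $P$, then $a\in P$.

**Lemma 4.1.** *If $r\in R(X)$ and $\hat r>0$ everywhere, then $r$ is the image of a weight.*

*Proof.* Let $P_0$ be the image of $S(X)$ in $R(X)$. Since $t+\bar t=1$ for tests, every element of $R(X)$ enters $P_0$ after adding a large integer. Choose a dyadic $\varepsilon>0$ with $\hat r>\varepsilon$, and put $s=r-\varepsilon$. Krivine's theorem in $R(X)\otimes\mathbb Q$ gives an integer $k\ge1$ with $ks\in P_0$.

Choose an integer $L$ with $L+js\in P_0$ for $0\le j<k$, and choose $N$ with $2^N\varepsilon\ge L$. Writing $2^N=qk+j$ with $0\le j<k$, we get
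$$2^Nr=q(ks)+(L+js)+(2^N\varepsilon-L)\in P_0 .$$
Since $\frac12\in P_0$, we conclude that $r\in P_0$. ∎

Call a weight *inner* if it equals $\varepsilon+x$ for a weight $x$ and a dyadic $\varepsilon>0$.

**Lemma 4.2.**

1. *An inner weight is determined, among inner weights, by its image in $R(X)$.*
2. *If $r_1,\dots,r_n\in R(X)$ sum to $1$ and all $\hat r_j>0$, there is a morphism $X\to n$ in $\mathcal C$ whose coordinates are inner and have images $r_j$.*

*Proof.* (1) If $x$ and $y$ have the same image, then $x+z=y+z$ for some weight $z$. By adding a further weight we may take $z=2^k$. Then $2x+z=x+y+z=2y+z$, so $x+z/2=y+z/2$. Repeating this gives $x+\varepsilon=y+\varepsilon$ for every dyadic $\varepsilon>0$, which proves the claim.

(2) Fix a dyadic distribution $w$ on $n$ with full support, and a dyadic $0<\varepsilon<1$ with $\hat r_j>\varepsilon w_j$ for all $j$. By Lemma 4.1, the tuple $r'=r-\varepsilon w$ is the image of $2^Nh$ for some partial map $h$ from $X$ to $n$. The failure weight of $h$ has as its image the constant $\rho=1-2^{-N}(1-\varepsilon)$.

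Let $h_L$ run $h$ until it succeeds, at most $L$ times. Its coordinates have image $\theta r'$, where
$$\theta=2^{-N}(1+\rho+\dots+\rho^{L-1})\longrightarrow\frac1{1-\varepsilon}\qquad(L\to\infty).$$
Fix $L$ with $\theta>1$. Choose a dyadic $0<s<1/\theta$ so close to $1/\theta$ that $s'=2^N(1-s\theta)$ satisfies $s+s'<1$. The partial map
$$s\,h_L+s'h+(1-s-s')\bot$$
has coordinates with image $r'$. Its failure weight is inner and has image $\varepsilon$. Replacing failure by a draw from $w$ gives the required morphism. ∎

The next lemma handles weights that are not inner. It is an exact, finite relative of the Bernoulli factory for doubling a small probability [KO].

**Lemma 4.3.** *Every weight $x$ with $\hat x\le\frac18$ is the weight of a test.*

*Proof.* Since $x=2^kt$ for a test $t$, it suffices to show that $2t$ is the weight of a test whenever $t$ is a test with $\hat t\le\frac1{16}$.

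The disjunction of four independent copies of $t$ has weight $o=t(1+\bar t+\bar t^2+\bar t^3)$. Sum the identities $1=\bar t^{\,j}+t(1+\dots+\bar t^{\,j-1})$ over $0\le j\le3$ and multiply by $t$. This gives
$$4t=o+t^2q,\qquad q=3+2\bar t+\bar t^2 .$$
The weight $p=\frac12+\frac78tq$ is inner and satisfies $0<\hat p<1$, because $\hat q\le6$. By both parts of Lemma 4.2 it is the weight of a test. Hence so is
$$\tfrac7{16}\,o+\tfrac12\,tp=\tfrac7{16}(4t)+\tfrac14t=2t. \qquad∎$$

**Proposition 4.4.** *If $\mathcal C(X,2)$ is Archimedean, then $S(X)\to C(\Sigma X)$ is injective.*

*Proof.* Let $\hat x=\hat y$. After rescaling we may assume $\hat x\le\frac18$, so that $x$ and $y$ are weights of tests. Then
$$x=xy+x\bar y,\qquad y=xy+y\bar x .$$
This splits off a common summand, and both remainders define the function $\hat x(1-\hat x)$. The iterates of $s\mapsto s(1-s)$ tend to $0$ uniformly on $[0,\frac18]$. So after finitely many such steps the remainders are bounded by $\frac1{16}$.

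Double the remainders and repeat. We obtain weights $a_j,x_j,y_j$, all bounded by $\frac18$ on $\Sigma X$, with $x_0=x$, $y_0=y$ and
$$x_j=a_j+\tfrac12x_{j+1},\qquad y_j=a_j+\tfrac12y_{j+1}.$$

For a weight $z$ with $\hat z\le\frac1{16}$, let $\tau(z)$ be the test with weight $z$ whose other coordinate is inner. It exists: take $m(t,0)$, where $t$ has weight $2z$. It is unique by Lemmas 4.2(1) and 3.1. By uniqueness $\tau$ preserves midpoints, so
$$\tau(x_j/4)=m\big(\tau(a_j/2),\tau(x_{j+1}/4)\big),$$
and the same holds with $y$ in place of $x$. The Archimedean property gives $\tau(x/4)=\tau(y/4)$, so $x=y$. ∎

*Proof of Theorem 1.3.* Send a morphism $X\to n$ to the functions defined by its coordinates. The image of $R(X)$ is dense in $C(\Sigma X)$ by the Stone–Weierstrass theorem, so Lemma 4.2(2) gives density. If $\mathcal C(X,2)$ is Archimedean, injectivity follows from Proposition 4.4 and Lemma 3.1. Conversely, $C(\Sigma X,\Delta_2)$ is Archimedean because it is bounded, and hence so is every midpoint subalgebra. ∎

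**Lemma 4.5.** *For $f:X\to Y$ in $\mathcal C$, there is a unique positive unital linear operator $f^*:C(\Sigma Y)\to C(\Sigma X)$ with $f^*\hat a=\widehat{a\circ f}$ for all weights $a$. If $f$ is deterministic, $f^*$ is induced by a continuous map $\Sigma X\to\Sigma Y$.*

*Proof.* Precomposition gives an additive unital map $R(Y)\to R(X)$. Applying Lemma 4.1 to $r+\varepsilon$ shows that $\hat r\ge0$ implies $\widehat{r\circ f}\ge0$. So this map descends to a positive contraction on a dense subring of $C(\Sigma Y)$, and extends by continuity. For deterministic $f$, precomposition is a semiring homomorphism. ∎

Whenever $\mathcal C(X,2)$ is Archimedean, we identify $S(X)$ and $R(X)$ with their images in $C(\Sigma X)$.

## 5. Infinite sequences of coinflips

In this section $\mathcal C$ is definite and has the Kolmogorov power $\Omega=2^\omega$. Let $\delta=0^\omega$ and $\lambda=c^\omega$. We also regard these states as morphisms $X\to\Omega$ that ignore their input. Let $\pi_n$ be the $n$-th bit, for $n\ge0$, and let $Z_n$ be the event that the first $n$ bits vanish.

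**Definition 5.1.** A *detector* is a test $t$ on $\Omega$ with $t\circ\delta=0$ and $t\circ\lambda=1$.

**Proposition 5.2.** *If there is a detector, then every homset of $\mathcal C$ is Archimedean.*

*Proof.* Let $a_j,b_j,b'_j:X\to Y$ satisfy the two recursions. For $s\in2^n$ with $s\ne0^n$, let $j(s)$ be the position of its first $1$. The morphisms
$$h_n=2^{-n}\Big(b_n\otimes0^n+\sum_{s\ne0^n}a_{j(s)}\otimes s\Big):X\to Y\otimes2^n$$
are compatible, so they define $h:X\to Y\otimes\Omega$ with marginals $b_0$ and $\lambda$. Define $h'$ in the same way from the $b'_n$.

Put $A_n=\sum_{j<n}2^{-j-1}a_j$. Since $b'_0=A_n+2^{-n}b'_n$, the component of $h_n+b'_0\otimes0^n$ at $0^n$ is $A_n+2^{-n}(b_n+b'_n)$. This is symmetric in $b$ and $b'$, and the other components involve neither. By Lemma 3.1 and the uniqueness in the Kolmogorov product,
$$m(h,\,b'_0\otimes\delta)=m(h',\,b_0\otimes\delta).$$

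Compose both sides in $\mathcal M$ with $\mathrm{id}_Y\otimes t$, where $t$ is the weight of the detector. The terms involving $\delta$ vanish. The morphism $(\mathrm{id}\otimes\bar t)\circ h$ has mass $\bar t\circ\lambda=0$, so it is zero. Hence $(\mathrm{id}\otimes t)\circ h=b_0$, and likewise $(\mathrm{id}\otimes t)\circ h'=b'_0$. So $b_0=b'_0$. ∎

The next lemma says that mass lying in every cylinder around the zero sequence lies at the zero sequence itself.

**Lemma 5.3.** *Suppose there is a detector. Let $\mu:X\to\Omega$ be a morphism of $\mathcal C$, and let $\varphi\in C(\Sigma X)$ satisfy $0\le\varphi\le Z_n\circ\mu$ for all $n$. Then, for every test $u$ on $X\otimes\Omega$,*
$$\varphi\,|u\cdot\delta|\le|u\cdot\mu| .$$

*Proof.* By density, it suffices to prove the inequality with $\varphi$ replaced by any $\psi\in R(X)$ satisfying $-1<\psi<\varphi$. For $s\in2^n$, let $\mu_s$ and $\delta_s$ be the coordinates of the finite marginals of $\mu$ and $\delta$. Put
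$$\nu_s=\tfrac12\big(\mu_s+2^{-n}(1+\psi)-\psi\,\delta_s\big).$$
These functions are strictly positive and sum to $1$. By Lemma 4.2 they are the coordinates of a morphism $X\to2^n$. These morphisms are compatible by Theorem 1.3, so they define $\nu:X\to\Omega$.

Lemma 4.2 also gives a test $e$ with $e-\bar e=\psi$. Then
$$2\nu+(e\cdot\delta+\bar e\cdot\lambda)+\delta=\mu+\lambda+(e\cdot\lambda+\bar e\cdot\delta)+\delta ,$$
because each side is $4$ times a morphism of $\mathcal C$ and the finite marginals agree.

Let $t$ be the detector, so that $\bar t\cdot\lambda=0$ and $\bar t\cdot\delta=\delta$. Act on the identity by $u\bar t$ and take masses. This gives
$$\psi\,|u\cdot\delta|=|u\bar t\cdot\mu|-2\,|u\bar t\cdot\nu|\le|u\cdot\mu|. \qquad∎$$

**Definition 5.4.** A *countable disjunction* is an event $v$ on $\Omega$ with $v\circ\delta=0$ and $v\ge\pi_n$ for all $n$.

**Lemma 5.5.** *Let $v$ be a countable disjunction. For events $e_n$ on $X$, the event $v\circ(e_n)_n$ is their join. Thus $v$ is unique, each $\mathcal E(X)$ is a Boolean $\sigma$-algebra, and deterministic precomposition preserves countable joins. Moreover, $v$ is a detector.*

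*Proof.* Put $g=(e_n)_n:X\to\Omega$. Clearly $v\circ g$ is an upper bound. If $e$ is another upper bound, comparing coordinates shows that $g$ equals "if $e$ then $g$ else $\delta$". So $v\circ g=e\wedge(v\circ g)\le e$.

For the last claim we argue as in the zero–one laws of [FR]. Draw $(b,z)$ from $c\otimes\lambda$, and consider the two states on $\Omega\otimes2$ given by
$$(z,\,v(z))\qquad\text{and}\qquad(z,\,b\vee v(z)).$$
Their marginals on $2^n\otimes2$ both have the form $(z_{<n},\,z_0\vee\dots\vee z_{n-1}\vee y)$. Here $y$ is $v(z_n,z_{n+1},\dots)$ in the first case and $v(b,z_n,z_{n+1},\dots)$ in the second. In both cases $y$ is independent of $z_{<n}$ and has distribution $v\circ\lambda$. So the two states are equal.

The event $(z,y)\mapsto\neg v(z)\wedge y$ has weight $0$ under the first state and $\frac12\,\bar v\circ\lambda$ under the second. Hence $\bar v\circ\lambda=0$. ∎

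**Proposition 5.6.** *Suppose there is a countable disjunction. If $f:X\to Y$ and the events $A_n\in\mathcal E(Y)$ decrease to $0$, then the functions $f^*A_n$ have infimum $0$ in $C(\Sigma X)$. They converge pointwise to $0$ outside a meagre set.*

*Proof.* Put $\mu=(\neg A_n)_n\circ f$. Then $Z_{n+1}\circ\mu=f^*A_n$, and $\bar v\circ\mu=(\bigwedge_nA_n)\circ f=0$. Lemma 5.3 with $u=\neg v$ shows that every nonnegative lower bound of the $f^*A_n$ is zero. By Urysohn's lemma, each closed set $\{k:\inf_n(f^*A_n)(k)\ge1/j\}$ therefore has empty interior. ∎

## 6. From conditionals to $\sigma$-algebras

In this section $\mathcal C$ has conditionals, the Kolmogorov power $\Omega$, and a strict coin. Rischel's remark that Bayesian inverses must be discontinuous [Ri, §3] suggests where to find a countable disjunction. We observe a sequence, and ask whether it came from a given source or from the source that always outputs zero.

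For $\mu:X\to\Omega$ in $\mathcal C$, let $u$ be a Bayes test for $(\delta,\mu)$, and let $\alpha=\neg u\circ\langle\mathrm{id},\delta\rangle$. This is a test on $X$, with $\bar u\cdot\delta=\alpha\cdot\delta$ and $u\cdot\delta=\bar\alpha\cdot\delta$. Lemma 3.3 gives
$$\mu=\alpha\cdot\delta+\bar u\cdot\mu, \tag{6.1}$$
$$u\cdot\mu=u\bar u\cdot(\delta+\mu)=\bar u\cdot\delta=\alpha\cdot\delta. \tag{6.2}$$

**Lemma 6.1.** *There is a detector.*

*Proof.* First note that $2x=x$ implies $x=0$ in $S(I)$. Indeed, the equation says that $2^{-k}x$ is represented, for large $k$, by a test $e$ with $m(e,0)=e$. Strictness gives $e=0$.

Take $X=I$ and $\mu=\lambda$ above. Splitting off the first bit identifies $\Omega$ with $\Omega+\Omega$. Under this identification,
$$\lambda=(\tfrac12\lambda,\tfrac12\lambda),\qquad\delta=(\delta,0),\qquad u=[u_0,u_1].$$
The first component of (6.2) gives $u_0\cdot\lambda=2\alpha\cdot\delta$. We also have $u_0\cdot\delta=\bar\alpha\cdot\delta$. Computing $uu_0\cdot\lambda$ in both orders gives
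$$\alpha\bar\alpha\cdot\delta=u_0\cdot(u\cdot\lambda)=u\cdot(u_0\cdot\lambda)=2\alpha\bar\alpha\cdot\delta .$$
Taking masses, we get $\alpha\bar\alpha=0$, and hence $\alpha^2=\alpha$.

Composing (6.1) with $Z_1$ gives $\alpha+y=\frac12$ for some weight $y$. Multiplying by $\alpha$ gives
$$\tfrac12\alpha+\tfrac12\alpha+\alpha y=\tfrac12\alpha .$$
By Lemma 3.3(2), $\alpha=\frac12\alpha$, so $\alpha=0$. Thus $|\bar u\cdot\delta|=0$, and $|u\cdot\lambda|=0$ by (6.2). So $\neg u$ is a detector. ∎

By Propositions 5.2 and 4.4, the weights on every object are now continuous real functions.

**Lemma 6.2.** *For every $\mu:X\to\Omega$ in $\mathcal C$, we have $\alpha\le\frac12$, and $\alpha/(1-\alpha)$ is the infimum of the functions $Z_n\circ\mu$ in $C(\Sigma X)$.*

*Proof.* Iterating (6.1) gives $\mu=(\alpha+\dots+\alpha^k)\cdot\delta+\bar u^k\cdot\mu$. Hence $\alpha+\dots+\alpha^k\le Z_n\circ\mu\le1$ for all $k$ and $n$. So $\alpha\le\frac12$, and $\alpha/(1-\alpha)$ is a continuous lower bound. If $\varphi\ge0$ is any continuous lower bound, Lemma 5.3 and (6.2) give $\varphi(1-\alpha)\le\alpha$. ∎

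**Theorem 6.3.** *There is a countable disjunction.*

*Proof.* Take $X=\Omega$ and $\mu=\mathrm{id}$. By Lemma 6.2, the $\{0,1\}$-valued functions $Z_n$ have an infimum $a=\alpha/(1-\alpha)$ in $C(\Sigma\Omega)$. The function $\sqrt a$ is also a lower bound, so $a$ is $\{0,1\}$-valued. Hence $\alpha=a/2$.

Next apply Lemma 6.2 to $\mu'=\alpha^\omega:\Omega\to\Omega$. Here $Z_n\circ\mu'=(1-a/2)^n$, and these functions have infimum $1-a$. So the associated test $\alpha'$ has weight $(1-a)/2$.

By Lemma 3.3(1) there is a test $v$ with $v(\alpha'+\alpha)=\alpha'$, that is, $v=1-a$ and $\bar v=a$. It is deterministic, because $\langle v,v\rangle$ and $\mathrm{copy}\circ v$ have the same coordinates. It satisfies $v\ge\pi_n$, because $a\le Z_{n+1}$.

Finally, precompose the identity $\bar u\cdot(\delta+\mathrm{id})=\mathrm{id}$ with $\delta:I\to\Omega$ and take masses. This gives $2\,(\alpha\circ\delta)=1$. Since $\bar v=2\alpha$, we conclude that $v\circ\delta=0$. ∎

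## 7. The universal property of $\mathsf{BorelStoch}$

We treat the two cases of Theorem 1.2 together, in three steps:

1. Interpret Borel maps using the countable disjunction.
2. Attach to each morphism with Borel codomain a family of ordinary probability measures indexed by $\Sigma X$.
3. Verify the remaining equations on these ordinary measures.

**Lemma 7.1.** *Under either hypothesis of Theorem 1.2, $\mathcal C$ is definite, it has a countable disjunction, and idempotents split in $\mathcal C_{\det}$.*

*Proof.* Definiteness is Lemma 3.2, and Theorem 6.3 completes the Bayesian case. In the Boolean case, the monomorphism $\delta$ gives a decomposition $\Omega=I+\Omega'$, and the indicator of $\Omega'$ is a countable disjunction. Diagonals are coproduct injections, so $\mathcal C_{\det}$ has equalizers and its idempotents split. ∎

Until Remark 7.8, we assume that $\mathcal C$ satisfies one of the two hypotheses. Write $\mathsf{Borel}$ for the category of standard Borel spaces and Borel maps, and $\mathcal B(Y)$ for the Borel $\sigma$-algebra of $Y$. A *cube* is a space $2^J$ with $J$ finite or countable. Every nonempty standard Borel space is a Borel retract of $2^\omega$.

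**Proposition 7.2.** *There is a Markov functor $i:\mathsf{Borel}\to\mathcal C$ preserving finite coproducts and countable Kolmogorov products. For nonempty $Y$, deterministic maps $d:X\to iY$ correspond bijectively to $\sigma$-homomorphisms $\mathcal B(Y)\to\mathcal E(X)$, via $A\mapsto i(1_A)\circ d$.*

*Proof.* By the Loomis–Sikorski theorem, $\mathcal B(2^J)$ is the free Boolean $\sigma$-algebra on $J$ (see [Ch]). So the presheaf $X\mapsto\mathrm{Hom}_\sigma(\mathcal B(2^J),\mathcal E(X))$ on $\mathcal C_{\det}$ is represented by the Kolmogorov power $2^J$. For any nonempty $Y$, the corresponding presheaf is a retract of a representable one. It is therefore represented by an object $iY$. The Yoneda lemma makes $i$ a functor, and we put $i\varnothing=0$.

The functor $i$ preserves finite and countable products of cubes, by regrouping. The product cone of any countable family of nonempty spaces is a retract of such a cone. Retracts of limit cones are limit cones, also after tensoring with an object. So $i$ preserves these tensor and Kolmogorov products.

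Likewise, for nonempty $A$ and $B$, the cospan $A\to A+B\leftarrow B$ is a retract of $2^\omega\to2\times2^\omega\leftarrow2^\omega$. The image of the latter is a coproduct by distributivity. Cases involving the empty space follow from the initiality of $0$ and from $0\otimes W\cong0$. ∎

Say that a statement holds *generically* on $\Sigma X$ if it holds outside a meagre set. By the Baire category theorem, continuous functions that agree generically on an open set agree on that set.

Let $Y$ be a nonempty standard Borel space. A *law* of $f:X\to iY$ is a family $(f_k)_{k\in\Sigma X}$ of Borel probability measures on $Y$ such that, for each Borel set $A$,
$$f_k(A)=\big(i(1_A)\circ f\big)(k)\quad\text{generically.}$$

**Lemma 7.3.**

1. *Every $f:X\to iY$ has a law, which is unique up to generic equality and determines $f$.*
2. *For a Borel map $g$, the morphism $ig\circ f$ has law $g_*f_k$.*
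3. *The law of a finite or countable independent pairing is the product of the laws. In particular, the law of $\lambda$ is the uniform measure.*
4. *$f$ is deterministic if and only if $f_k$ is generically a Dirac measure.*

*Proof.* Statement (2) follows from the definition. If $Y$ is a cube, let $f_k$ be the measure whose cylinder probabilities are the values at $k$ of the coordinates of the finite marginals of $f$. By Proposition 5.6, the Borel sets satisfying the defining condition form a monotone class. This class contains the algebra of clopen sets, so it contains all Borel sets. For general $Y$, push forward along a retraction from a cube.

Uniqueness holds because $\mathcal B(Y)$ is generated by a countable algebra. If two morphisms into a cube have the same law, their finite marginals agree by Theorem 1.3, so they are equal. The general case follows by embedding $Y$ as a retract. This proves (1).

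Statement (3) is checked on cylinders for cubes, and passes to retracts by (2). Finally, (1)–(3) show that $\mathrm{copy}\circ f=\langle f,f\rangle$ if and only if $f_k\otimes f_k$ is generically the diagonal image of $f_k$. This is (4). ∎

We need two classical Borel maps for each nonempty standard Borel space $Y$.

- There is $\mathrm{rand}:GY\times2^\omega\to Y$ such that $\mathrm{rand}(p,-)$ sends the uniform measure to $p$, for every $p$ [Ka, Lemma 3.22].
- There is $\mathrm{emp}:Y^\omega\to GY$ that equals $p$ almost surely under $p^{\otimes\omega}$, for every $p$. Take the weak limit of the empirical measures in a Polish topology where it exists, and a fixed value elsewhere, and apply the strong law of large numbers.

The first map is also the basis of the construction in [Ri]. Categorical versions of the second are studied in [FGLPS]. Put
$$\mathrm{samp}=i(\mathrm{rand})\circ(\mathrm{id}\otimes\lambda):iGY\to iY .$$
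By Lemma 7.3, for any $d:X\to iGY$, the law of $\mathrm{samp}\circ d$ is the barycentre of $d_k$.

**Proposition 7.4.** *Every $f:X\to iY$ equals $\mathrm{samp}\circ f^\sharp$ for a unique deterministic $f^\sharp:X\to iGY$.*

*Proof.* Put $f^\sharp=i(\mathrm{emp})\circ f^\omega$. Its law is the Dirac measure at $f_k$. So $f^\sharp$ is deterministic, and $\mathrm{samp}\circ f^\sharp$ has the same law as $f$. If $d$ is any deterministic solution, then $d_k$ is generically a Dirac measure with barycentre $f_k$. Hence $d=f^\sharp$. ∎

**Proposition 7.5.** *$\Sigma X$ is the Stone space of $\mathcal E(X)$, and $\mathcal C(X,n)\to C(\Sigma X,\Delta_n)$ is bijective.*

*Proof.* Let $t$ be a test, and identify $G2$ with $[0,1]$. For $0<q<1$, the event $i(1_{(q,1]})\circ t^\sharp$ agrees generically with the indicator of $\{t>q\}$. It is therefore $1$ on $\{t>q\}$ and $0$ on $\{t<q\}$. Tests separate the points of $\Sigma X$, so events do too. Thus $\mathcal E(X)$ is a point-separating Boolean algebra of clopen subsets of a compact space. This identifies $\Sigma X$ with its Stone space.

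Injectivity is Theorem 1.3. For surjectivity, let $g:\Sigma X\to\Delta_n$ be continuous. A countable join in $\mathcal E(X)$ is the closure of the corresponding union. Hence the subsets of $\Sigma X$ that agree generically with a clopen set form a $\sigma$-algebra, and passing to that clopen set is a $\sigma$-homomorphism.

For open $A\subseteq\Delta_n$, the set $g^{-1}(A)$ is a countable union of clopen sets. So $g$ induces a $\sigma$-homomorphism $\mathcal B(\Delta_n)\to\mathcal E(X)$. By Proposition 7.2, this gives $d:X\to i\Delta_n$ whose law is the Dirac measure at $g(k)$. The coordinates of $\mathrm{samp}\circ d$ are then those of $g$. ∎

**Proposition 7.6.** *The functor $i$ extends to a Markov functor $F:\mathsf{BorelStoch}\to\mathcal C$ preserving finite coproducts and countable Kolmogorov products. Between any two such Markov functors there is exactly one natural transformation. It is a monoidal isomorphism with deterministic components.*

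*Proof.* For a kernel $\kappa:A\to B$ between nonempty spaces, let $\tilde\kappa:A\to GB$ be the associated Borel map, and put $F\kappa=\mathrm{samp}\circ i\tilde\kappa$. Kernels out of $\varnothing$ have only one possible image.

For every $f:X\to iA$, the law of $F\kappa\circ f$ is $\kappa\circ f_k$. Taking $f=\mathrm{id}$ and using Lemma 7.3(1), we see that $F$ extends $i$ and preserves composition.

For $f:X\to i(A\times A')$, the morphism $(F\kappa\otimes F\kappa')\circ f$ is obtained by applying a Borel map to $\langle f,\lambda,\lambda\rangle$. By Lemma 7.3 its law is $(\kappa\otimes\kappa')\circ f_k$. So $F$ preserves tensor products of morphisms. The structural maps, coproduct injections and Kolmogorov projections are deterministic, and are preserved by Proposition 7.2.

Let $F'$ be another such functor, and identify each $F'(2^J)$ canonically with $2^J$. The image under $F'$ of the coin is a coin, so it is $c$. Hence the uniform measure is sent to $\lambda$. The image of the countable disjunction is a countable disjunction, so it is $v$.

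It follows that the Borel sets $A\subseteq2^J$ with $F'(1_A)=i(1_A)$ are closed under complements and countable unions. They include the coordinate sets, so $F'$ and $F$ agree on all Borel maps between cubes. Every kernel between cubes is a Borel map applied to the input and an independent uniform sequence. So $F'$ and $F$ agree on these kernels too. This identification extends to retracts of cubes and to $\varnothing$, giving a natural isomorphism with deterministic components. It is monoidal because $\otimes$ is the product in $\mathcal C_{\det}$.

Finally, a natural transformation between two such functors is determined at $I$ by terminality. It is then determined at finite sets by coproducts, at $2^\omega$ by the limit property, and at every other space by retraction. ∎

**Proposition 7.7.** *Let $\mathcal C$ be Bayesian, and let $f,g:X\to Y$ be arbitrary morphisms.*

1. *If $\langle\mathrm{id},f\rangle^*=\langle\mathrm{id},g\rangle^*$, then $f=g$.*
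2. *There is an event $[f\ne g]$ on $X$ such that, for every deterministic $d:W\to X$, we have $f\circ d=g\circ d$ if and only if $[f\ne g]\circ d=0$.*

*Proof.* Write $E_f$ and $E_g$ for the two operators, and put $E=E_f+E_g$. Let $u$ be a Bayes test for $(f,g)$. Then $E_f(w)=E(uw)$ and $E_g(w)=E(\bar uw)$ for all $w\in R(X\otimes Y)$. Hence
$$D:=(E_f-E_g)(u-\bar u)=E\big((u-\bar u)^2\big).$$
We claim that $f=g$ if and only if $D=0$. This implies (1).

Only one direction needs proof, so suppose $D=0$. The set $\{u\ne\bar u\}$ is a countable union of clopen sets $N_j$. By compactness, each $N_j$ is bounded by a multiple of $(u-\bar u)^2$, so $E(N_j)=0$. By Proposition 5.6, their join $N$ satisfies $E(N)=0$. Definiteness gives $N\cdot(f+g)=0$. Since $\bar Nu=\bar N\bar u$, we get
$$f=\bar Nu\cdot(f+g)=\bar N\bar u\cdot(f+g)=g .$$

For (2), write $\{D>0\}$ as a countable union of clopen sets $B_j$, and let $[f\ne g]$ be their join. The test $u\circ(d\otimes\mathrm{id})$ is a Bayes test for $(f\circ d,g\circ d)$, and the corresponding function is $d^*D$. By the claim, $f\circ d=g\circ d$ exactly when $d^*D=0$. By Lemma 4.5, this holds exactly when every $B_j\circ d$ is zero. By Lemma 5.5, that is equivalent to $[f\ne g]\circ d=0$. ∎

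*Proof of Theorems 1.1 and 1.2.* Proposition 7.6 gives the existence and uniqueness of $F$, and hence Theorem 1.1. In Theorem 1.2, part 1 is Lemma 5.5 with Proposition 7.5, and part 2 is Lemma 4.5 with Proposition 5.6. Part 3 is Proposition 7.4, since $F$ sends the sampling kernel to $\mathrm{samp}$. Part 4 is Lemma 5.5 with Proposition 5.2, and part 5 is Proposition 7.7. ∎

**Remark 7.8.** Suppose a distributive Markov category with conditionals and countable Kolmogorov products receives a functor as in Theorem 1.1. The functor supplies a coin and a detector. By Proposition 5.2 the homsets are Archimedean, so the coin is strict.

Strictness does not follow from the other axioms. Consider compact metrizable spaces and closed relations with nonempty values. This Markov category is distributive, its deterministic maps are the continuous functions, and it has countable Kolmogorov products by compactness. To condition a relation $H\subseteq X\times Y\times Z$, pass from $(x,y)$ to its nearest points in the projection of $H$ to $X\times Y$, and then apply $H$. The coin is $c=\{0,1\}$, and $m(c,0)=c$.

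The other probabilistic axioms are also needed for our conclusions. The category $\mathsf{Borel}$ satisfies all the axioms except the existence of a coin. Continuous probability kernels between compact metrizable spaces lack only conditionals, and have no detector. Stochastic matrices over a non-Archimedean ordered field lack only Kolmogorov products, and have infinitesimal probabilities.

**Corollary 7.9.** *Every countably extensive, Boolean, coinflip Markov category with countable Kolmogorov products is iterable.*

*Proof.* A midpoint algebra is iterable exactly when the recursion $b_j=m(a_j,b_{j+1})$ has a unique solution for every sequence $(a_j)$ [ES]. Rischel constructs a solution in each homset by sampling the position of the first $1$ under $\lambda$ [Ri, §6]. Uniqueness is Theorem 1.2(4). ∎

## 8. Further work

Theorem 1.2 describes the randomness of a model in terms of its deterministic part. It does not say that every event on $2^\omega$ is Borel, or that $\mathcal E(X\otimes Y)$ is generated by rectangles. It would be interesting to characterize the cartesian categories that occur as deterministic parts of Bayesian Markov categories.

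Without strictness there are possibilistic models, as Remark 7.8 shows. We do not know whether every model of the remaining axioms can be assembled from a possibilistic one and a Bayesian one.
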